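\documentclass[11pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\gs}{\mathcal{G}}   % games
\newcommand{\ps}{\mathcal{S}}   % strategy profiles
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sel}{\mathrm{sel}}
\newcommand{\Map}{\mathrm{Map}}

\title{TOPOLOGICAL COMPLEXITY OF THE NASH EQUILIBRIUM PROBLEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An approximate Nash equilibrium cannot be chosen continuously as a function of the payoffs.
We ask how many continuous rules are needed to handle all games of a given size, or equivalently,
what is the topological complexity of the problem in the sense of Smale.
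We prove that $\lfloor\log_2 d\rfloor+2$ rules suffice for any $d$-parameter family of finite games and any
precision, while the general dimensional estimate gives $d+1$.
We also prove that no fixed number of rules suffices for all two-player games, even if the choice is
allowed to be random. The upper bound comes from the Freudenthal suspension theorem and the lower bound from
Miller's solution of the Sullivan conjecture.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we measure the discontinuity of the problem of finding an approximate Nash equilibrium.
The difficulty is already visible for two players with two actions each. Suppose that a player who chooses
the first action gets $1$ if the opponent does the same and $0$ otherwise, while the second action always
pays $t$. Let $x_1$ and $x_2$ be the probabilities with which the players choose the first action.
For $t<0$ the only equilibrium is $(1,1)$, for $t>1$ it is $(0,0)$, and for $0<t<1$ both of these are
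equilibria, together with $(t,t)$. The equilibria thus trace a curve in the shape of the letter Z, and
no continuous function of $t$ can stay close to it. A program that accepts $t$ and returns a good
approximate equilibrium must distinguish at least two cases.

For larger games the set of equilibria folds over the space of payoffs in far more complicated ways, and we are led
to the following problem.
\begin{center}
\begin{minipage}{115mm}
\emph{How many continuous rules are needed to assign an approximate equilibrium to every game of a given size?
Is there a universal bound? If not, does the number grow like a power of the size?}
\end{minipage}
\end{center}
We are going to show that the answer to the last two questions is negative. The number of rules is unbounded,
but it grows at most logarithmically.

\subsection{Prior work}

The least number of local sections that cover the base of a fibration was studied by A.~Schwarz \cite{Schwarz}.
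S.~Smale \cite{Smale} defined the \emph{topological complexity} of a numerical problem as the least number of branchings
in an algorithm that solves it to a given precision, and he used the cohomological estimate of Schwarz to
bound it from below for the problem of finding all roots of a complex polynomial. V.~Vassiliev \cite{Vassiliev}
showed that in that problem the complexity is asymptotic to the degree. He later considered coverings by
approximate sections for real equations \cite{VassilievReal}, where, as in our case, the solutions do not form a fibration.

Equilibria of finite games exist by the theorem of J.~Nash \cite{Nash}. E.~Kohlberg and J.-F.~Mertens \cite{KM} described
their dependence on the payoffs: the graph of the equilibrium correspondence is a Euclidean space that projects
to the space of games with degree one. The failure of continuous selection has led economists to consider continuous
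\emph{random} selections of equilibria, see \cite{MCN}. For exact equilibria of two-player games the degree of
discontinuity was studied in computable analysis by A.~Pauly \cite{Pauly}.

For approximate equilibria of games with $D$ payoff entries we know of no published estimates beyond the two
immediate ones: at least $2$ rules are needed by the above example, and $D+1$ suffice by a covering dimension argument.
The method of Schwarz and Smale cannot improve the first. It requires cohomology classes of the parameter space that vanish on
the space of approximate solutions, and by the fixed point transfer of A.~Dold \cite{Dold} there are no such non-zero classes.

\subsection{Our contribution}

Let $\sel(m_1,\ldots,m_n)$ be the least number of continuous rules that suffices, at every precision, for all games in which
player $i$ has $m_i$ actions. Our two main results, Theorems \ref{thm: upper} and \ref{thm: lower}, give
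$$\sel(m_1,\ldots,m_n)\le\lfloor\log_2(n\,m_1\cdots m_n)\rfloor+2
\qquad\text{and}\qquad \lim_{m\to\infty}\sel(m,m)=\infty .$$
The upper bound holds more generally for any family of games, and indeed of Brouwer fixed point problems,
and depends only on the number of parameters. The lower bound is proved in a stronger form: there is no bound on the
number of approximate equilibria that a continuous random selection must use at a time. Our proof of the lower bound
gives no rate, so we do not determine the exact order of growth.

The main step in the upper bound is that a single rule is enough to halve the dimension of the remaining problem.
It rests on the familiar principle that in a range of dimensions a stable section of a fibration can be replaced by an
actual section (cf.\ \cite{CrabbJames,KleinWilliams}), which we apply to the join of the solution set with a skeleton of the
parameter space. For the lower bound we use a theorem of C.~McGibbon \cite{McGibbon} on maps out of infinite loop
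spaces, which is based on H.~Miller's work \cite{Miller}. To pass from fixed point problems to two-player games we use the imitation games of
A.~McLennan and R.~Tourky \cite{MT,MTK}.

\subsection{Outline}

Section 2 contains the definitions and relates them to algorithms. The estimates are proved in Section 3, whose
first two subsections deal with the upper bound and the last two with the lower bound. In Section 4 we apply the results
to several classes of games.

We denote by $D^q$ the unit ball in $\RR^q$, by $S^{q-1}$ its boundary, and by $K^{(r)}$ the $r$-skeleton of a complex $K$.
Points of the join $A*B$ are written as $(1-t)a\oplus tb$. The join of an $(r-1)$-connected polyhedron with
a non-empty polyhedron is $r$-connected for every $r\ge 0$, where $(-1)$-connected means non-empty.

\section{Complexity of equilibrium selection}

Fix $n$ players with $m_1,\ldots,m_n$ actions. After rescaling we may assume that all payoffs are between $0$ and $1$, so
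the \emph{space of games} is the cube $\gs=[0,1]^D$, where $D=n\,m_1\cdots m_n$. The space $\ps$ of mixed strategy profiles
is a product of $n$ simplices. For $g\in\gs$ and $x\in\ps$ let $R(g,x)\ge 0$ be the largest amount that
some player can gain by a unilateral deviation from $x$. The function $R$ is continuous. The profile $x$ is
a Nash equilibrium of $g$ if $R(g,x)=0$, and we call it an \emph{$\varepsilon$-equilibrium} if $R(g,x)<\varepsilon$.

A \emph{family of games} is a continuous map $\gamma\colon Y\to\gs$ defined on a compact polyhedron.
An \emph{$\varepsilon$-rule} for $\gamma$ is a continuous map $s\colon U\to\ps$, defined on an open subset $U\subseteq Y$,
such that $s(y)$ is an $\varepsilon$-equilibrium of $\gamma(y)$ for all $y\in U$. Let $\sel_\varepsilon(\gamma)$ be the least
number of $\varepsilon$-rules whose domains cover $Y$. It is finite, since an equilibrium of one game is an
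$\varepsilon$-equilibrium of all nearby games. We put
$$\sel(\gamma):=\sup_{\varepsilon>0}\sel_\varepsilon(\gamma).$$
If $\gamma$ is the identity of $\gs$, we write $\sel_\varepsilon(m_1,\ldots,m_n)$ and $\sel(m_1,\ldots,m_n)$.

An \emph{algorithm} in the sense of Smale is a finite rooted tree that takes $g\in\gs$ as input. Its computation nodes perform
arithmetic operations on real numbers (constants are allowed, division by zero is not), its two-way branching nodes test
an inequality, and its leaves return the output. One half of the following result is Smale's argument from \cite{Smale},
and the other is a standard use of polynomial approximation.

\begin{proposition}\label{prop: algorithms}
The least number of branching nodes in an algorithm that returns an $\varepsilon$-equilibrium of every $g\in\gs$ is
$\sel_\varepsilon(m_1,\ldots,m_n)-1$.
\end{proposition}
\begin{proof}
A tree with $k-1$ branching nodes has $k$ leaves. On the inputs that reach a given leaf, the output is given by
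a rational map that is defined on a neighbourhood of those inputs. Compose this map with the nearest point retraction to $\ps$.
Since $R<\varepsilon$ is an open condition, we get an $\varepsilon$-rule on a smaller neighbourhood. The domains of these $k$ rules cover $\gs$.

Conversely, let $s_i\colon U_i\to\ps$, $1\le i\le k$, be $\varepsilon$-rules whose domains cover $\gs$, and let $\{\varphi_i\}$ be
a subordinate partition of unity. Choose polynomials $p_i$ with $|p_i-\varphi_i|<\frac1{4k}$ on $\gs$.
Test the inequalities $p_i(g)\ge\frac3{4k}$ for $i=1,\ldots,k-1$, stop at the first index $i$ for which the test succeeds,
and put $i=k$ if there is none. In each case $g$ belongs to the compact set $A_i=\{\varphi_i\ge\frac1{2k}\}\subseteq U_i$.
On $A_i$ we push $s_i$ slightly towards the barycentre of $\ps$ and approximate it by a polynomial map to the affine hull
of $\ps$. A close enough approximation takes values in $\ps$ and yields $\varepsilon$-equilibria on $A_i$, so it can
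serve as the output.
\end{proof}

We will also consider a weaker kind of selection. For a compact metric space $K$ let $B_k(K)$ be the space of
probability measures on $K$ that are supported on at most $k$ points, with the weak topology. It is again compact and metrizable.
A \emph{random $\varepsilon$-selection with $k$ atoms} is a continuous map $\mu\colon\gs\to B_k(\ps)$ such that
every point in the support of $\mu(g)$ is an $\varepsilon$-equilibrium of $g$. If $s_i$ and $\varphi_i$ are as in the above proof, then
\begin{equation}\label{eq: random}
\mu(g)=\sum_{i=1}^k\varphi_i(g)\,\delta_{s_i(g)}
\end{equation}
is such a selection. In a general random selection the atoms are not numbered, and they may merge, split or be permuted as the game varies.

\section{Estimates of $\sel(\gamma)$}

\subsection{Suspension without base points}

A choice of base points in the sets of equilibria is precisely what we lack, so we need a version of the iterated loop
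space of a suspension that does not use them. For a non-empty compact polyhedron $J$ and $q\ge1$ let
$$\Lambda^qJ:=\{h\colon D^q\to J*S^{q-1}\mid h(u)=u\ \text{for all}\ u\in S^{q-1}\},$$
a space of continuous maps with the compact-open topology. This construction is functorial in $J$, and there is a natural map
$$\eta\colon J\to\Lambda^qJ,\qquad \eta(a)(tu):=(1-t)a\oplus tu\qquad(u\in S^{q-1},\ 0\le t\le1).$$

\begin{lemma}\label{lem: Freudenthal}
A base point of $J$ determines a weak equivalence $\Lambda^qJ\to\Omega^q\Sigma^qJ$.
If $J$ is $r$-connected, $r\ge0$, then the map $\eta$ is $(2r+1)$-connected.
\end{lemma}
\begin{proof}
Let $a_0\in J$. The subcomplex $a_0*S^{q-1}$ is a disc, and by collapsing it we obtain a homotopy equivalence
$J*S^{q-1}\to J\wedge(D^q/S^{q-1})=\Sigma^qJ$. Composition with it is a weak equivalence from the space of extensions over $D^q$ of the
inclusion of $S^{q-1}$ to the space of extensions of the constant map, that is, from $\Lambda^qJ$ to $\Omega^q\Sigma^qJ$.
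It turns $\eta$ into the suspension map $J\to\Omega^q\Sigma^qJ$, which is $(2r+1)$-connected by the Freudenthal theorem.
\end{proof}

\subsection{Logarithmic upper bound}

We first consider arbitrary fixed point problems with parameters. Define
$$N(0):=1,\qquad N(d):=\lfloor\log_2d\rfloor+2\quad(d\ge1),$$
and note that $N(d)=N(\lfloor d/2\rfloor)+1$ for all $d\ge1$.

\begin{theorem}\label{thm: fixed points}
Let $Y$ be a compact polyhedron of dimension $d$, let $C$ be a non-empty convex polytope, and let
$F\colon Y\times C\to C$ be continuous. Then for every open neighbourhood $W$ of
$$Z=\{(y,x)\in Y\times C\mid F(y,x)=x\}$$
one can cover $Y$ by $N(d)$ open sets, each of which admits a continuous map to $C$ whose graph is contained in $W$.
\end{theorem}
\begin{proof}
We use induction on $d$. For $d=0$ the statement follows from Brouwer's theorem. Let $d\ge1$ and put $r=\lfloor d/2\rfloor$, so that $r<d\le 2r+1$.

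Since $Z$ is compact, there are $\delta>0$ and an open neighbourhood $W'$ of $Z$ such that
\begin{equation}\label{eq: margin}
(y',x)\in W'\ \text{ and }\ \mathrm{dist}(y,y')<\delta\quad\implies\quad(y,x)\in W.
\end{equation}
Triangulate $Y$ and $C$ so finely that all simplices of $Y$ have diameter less than $\delta$, and that every product
$\sigma\times\tau$ of closed simplices that meets $Z$ is contained in $W$. For a simplex $\sigma$ of $Y$ let $C_\sigma$ be the union of all
simplices $\tau$ of $C$ for which $\sigma\times\tau$ meets $Z$. Then $C_\sigma$ is non-empty by Brouwer's theorem,
$\sigma\times C_\sigma\subseteq W$, and $C_{\sigma'}\subseteq C_\sigma$ whenever $\sigma'$ is a face of $\sigma$.

\smallskip
\emph{Step 1. For some $q\ge 1$ there is a continuous map $h\colon Y\to\Lambda^qC$ with $h(\sigma)\subseteq\Lambda^qC_\sigma$ for every $\sigma$.}

We may assume that $C$ lies in the interior of $D^q$ and contains the origin. Let $\pi\colon D^q\to C$ be the nearest point retraction, and let
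$\chi\colon D^q\to[0,1]$ be continuous, equal to $1$ on $C$ and to $0$ on $S^{q-1}$. Define
$$G\colon Y\times D^q\to\RR^q,\qquad G(y,x):=x-\chi(x)F(y,\pi(x)).$$
If $G(y,x)=0$, then $x\in C$ by convexity, and so $x=F(y,x)$. Thus the zero set of $G$ is $Z$.
In particular, if $\sigma\times\tau$ does not meet $Z$, then $G$ has no zeros on the compact set $\sigma\times\pi^{-1}(\tau)$.
There are finitely many such pairs, so there exists $\theta\in(0,1)$ such that for every $\sigma$
$$y\in\sigma\ \text{ and }\ |G(y,x)|<\theta\quad\implies\quad\pi(x)\in C_\sigma.$$
With $\lambda=\min\{1,|G(y,x)|/\theta\}$ we put
$$h(y)(x):=(1-\lambda)\,\pi(x)\oplus\lambda\,\frac{G(y,x)}{|G(y,x)|}.$$
This is continuous in $(y,x)$, because the second term has weight zero where $G$ vanishes. For $y\in\sigma$ it lies in $C_\sigma*S^{q-1}$.
For $x\in S^{q-1}$ we have $G(y,x)=x$ and $\lambda=1$, so $h(y)(x)=x$.

\smallskip
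\emph{Step 2. There is a continuous map $f\colon Y\to Y^{(r)}*C$ with $f(\sigma)\subseteq\sigma^{(r)}*C_\sigma$ for every $\sigma$.}

Write $J=Y^{(r)}*C$ and $J_\sigma=\sigma^{(r)}*C_\sigma$. The $r$-skeleton of a simplex is $(r-1)$-connected, so $J_\sigma$ is
$r$-connected. By Lemma \ref{lem: Freudenthal}, the map $\eta\colon J_\sigma\to\Lambda^qJ_\sigma$ is $(2r+1)$-connected.
Since $C\subseteq J$, we may view $h$ as a map to $\Lambda^qJ$ that takes $\sigma$ into $\Lambda^qJ_\sigma$.

We construct, by induction on the skeleta of $Y$, the map $f$ together with a homotopy $H$ from $h$ to $\eta\circ f$, such that
$$f(\sigma)\subseteq J_\sigma\qquad\text{and}\qquad H(\sigma\times[0,1])\subseteq\Lambda^qJ_\sigma.$$
For a vertex $\sigma$ this is possible because $\Lambda^qJ_\sigma$ is path-connected. Suppose that $\dim\sigma\ge1$ and that $f$ and $H$ are already
defined on $\partial\sigma$. As $J_{\sigma'}\subseteq J_\sigma$ for all faces $\sigma'$, they take values in $J_\sigma$ and $\Lambda^qJ_\sigma$, respectively.
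Together with $h|_\sigma$ they define an element of the relative homotopy set $\pi_{\dim\sigma}(\Lambda^qJ_\sigma,J_\sigma)$ of the map $\eta$.
This set is trivial because $\dim\sigma\le2r+1$, so $f$ and $H$ extend over $\sigma$ as required.

\smallskip
\emph{Step 3. Construction of the covering.}

Write
$$f(y)=(1-t(y))\,a(y)\oplus t(y)\,s(y).$$
The map $s$ is defined and continuous on the open set $U_0=\{t>0\}$. If $y\in\sigma\cap U_0$ then $s(y)\in C_\sigma$, so the graph of $s$ lies in $W$.
The map $a$ is defined and continuous on the open set $V=\{t<1\}$ and takes values in $Y^{(r)}$. If $y\in\sigma\cap V$ then $a(y)\in\sigma$,
so $\mathrm{dist}(y,a(y))<\delta$.

By the induction hypothesis, $Y^{(r)}$ is covered by relatively open sets $U_1,\ldots,U_{N(r)}$ that admit continuous maps $s_i\colon U_i\to C$ with graphs in $W'$.
The open sets $a^{-1}(U_i)$ cover $V$, and by \eqref{eq: margin} the graphs of the maps $s_i\circ a$ lie in $W$.
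Together with $U_0$ we have covered $Y$ by $N(r)+1=N(d)$ sets.
\end{proof}

\begin{theorem}\label{thm: upper}
Every family of games $\gamma\colon Y\to\gs$ with $\dim Y=d\ge1$ satisfies
$$\sel(\gamma)\le\lfloor\log_2d\rfloor+2.$$
\end{theorem}
\begin{proof}
Let $c_{ia}(g,x)$ be the positive part of the gain that player $i$ obtains in the game $g$ by deviating from $x$ to the action $a$.
By \cite{Nash}, the equilibria of $g$ are exactly the fixed points of the map $T(g,\cdot)\colon\ps\to\ps$ given by
$$T(g,x)_{ia}=\frac{x_{ia}+c_{ia}(g,x)}{1+\sum_b c_{ib}(g,x)}.$$
This map is continuous in $(g,x)$. Apply Theorem \ref{thm: fixed points} with $C=\ps$, $F(y,x)=T(\gamma(y),x)$ and
$W=\{(y,x)\mid R(\gamma(y),x)<\varepsilon\}$.
\end{proof}

\subsection{Equivariant maps to spheres}

In Step 1 we turned a family of fixed point problems into a map to a space of the form $\Lambda^qC$. To obtain a lower bound
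we will go in the opposite direction and use such a space to produce the parameters.

Fix a prime $p$ and let $\Gamma\cong\ZZ/p$ be the group of complex $p$-th roots of unity. It acts freely on each sphere $S^{2j-1}\subset\CC^j$, and by
functoriality it acts on $\Lambda^qS^3$. We recall that every compact metric space with a free action of $\Gamma$ admits an equivariant map to
$S^{2j-1}$ for all large $j$. Indeed, a partition of unity on the orbit space gives an equivariant map to a finite join of copies of $\Gamma$,
and this finite free complex maps equivariantly to every sufficiently connected sphere.

We will use two results from homotopy theory. As usual, $QS^3=\mathrm{colim}_q\,\Omega^qS^{q+3}$, and $L^\wedge_p$ is the $p$-completion of a space $L$.
\begin{enumerate}
\item[(M)] If $E$ is a connected infinite loop space whose fundamental group is torsion, and $L$ is a connected nilpotent finite complex, then the space of based
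maps $\Map_*(E,L^\wedge_p)$ is weakly contractible. This is due to McGibbon \cite{McGibbon}: he shows that the $B\ZZ/p$-nullification of $E$ has contractible
$p$-completion, while $L^\wedge_p$ is $B\ZZ/p$-null by Miller's theorem \cite{Miller}.
\item[(Z)] If $E\to P\to B$ is a fibration over a connected base, and the inclusion of constant maps $T\to\Map(E,T)$ is a weak equivalence,
then so is $\Map(B,T)\to\Map(P,T)$. This is Zabrodsky's lemma, see \cite[Section 3]{Dwyer}.
\end{enumerate}
In both statements the source spaces are understood to be replaced by CW approximations.

\begin{proposition}\label{prop: no map}
For every $j\ge3$ there exist a finite free $\Gamma$-CW complex $X$ and an integer $q\ge1$ such that $X$ admits an equivariant map to
$\Lambda^qS^3$, but no equivariant map to $S^{2j-1}$.
\end{proposition}
\begin{proof}
Taking the join with the identity of $S^0$ gives equivariant maps $\Lambda^qS^3\to\Lambda^{q+1}S^3$, which correspond to
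suspension under the equivalences of Lemma \ref{lem: Freudenthal}. Their mapping telescope $\Lambda$ is therefore a $\Gamma$-space that is
weakly equivalent to $QS^3$. Consider the Borel fibration
\begin{equation}\label{eq: Borel}
\Lambda\longrightarrow E\Gamma\times_\Gamma\Lambda\longrightarrow B\Gamma.
\end{equation}
Its total space has fundamental group $\Gamma$ and finitely generated higher homotopy groups, so it has a CW approximation $P$ with finite skeleta.
The universal cover $\widetilde P$ is a free $\Gamma$-CW complex with finite skeleta $X_0\subseteq X_1\subseteq\ldots$, and it comes with an equivariant
weak equivalence $\widetilde P\to\Lambda$. The image of $X_N$ lies in a finite part of the telescope, so $X_N$ maps equivariantly to some
$\Lambda^qS^3$. It is thus enough to derive a contradiction from the assumption that every $X_N$ maps equivariantly to $S^{2j-1}$.

We first show that the assumption yields such a map on all of $\widetilde P$. The groups
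$$H_i:=H^i\big(P;\pi_i(S^{2j-1})\big),\qquad i\ge 1,$$
are finitely generated, and we claim that they are finite. For $i\ne2j-1$ this holds because the coefficients are finite.
For $i=2j-1\ge5$ it holds because $\widetilde P$ has the rational cohomology of $S^3$.

Let $A_N$ be the set of equivariant homotopy classes of those equivariant maps $X_N\to S^{2j-1}$ that extend equivariantly over $X_{N+1}$. It is non-empty by assumption.
Suppose that two equivariant maps defined on $X_{N+1}$ are equivariantly homotopic on $X_{i-1}$, where $1\le i\le N$. A choice of homotopy determines a
difference cocycle, and if its class in $H_i$ is zero, then the maps are equivariantly homotopic on $X_i$. By the additivity of difference classes,
the maps on $X_{N+1}$ that lie in a given class on $X_{i-1}$ fall into at most $|H_i|$ classes on $X_i$. There is only one class on $X_0$, so
$A_N$ is finite. An inverse sequence of non-empty finite sets has non-empty limit, so we can choose compatible elements of all $A_N$.
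By the homotopy extension property they are represented by the restrictions of one equivariant map $\widetilde P\to S^{2j-1}$.

On orbit spaces we get a map from $P$ to the lens space $L=S^{2j-1}/\Gamma$ that is an isomorphism on fundamental groups. The space $L$ is nilpotent,
because the deck transformations of $S^{2j-1}$ are homotopic to the identity. Hence $L\to L^\wedge_p$ induces isomorphisms on the fundamental group $\Gamma$ and on
cohomology with coefficients in $\FF_p$. By (M), applied to $E=QS^3$, the inclusion of constant maps $L^\wedge_p\to\Map(QS^3,L^\wedge_p)$ is a weak equivalence.
By (Z), applied to \eqref{eq: Borel}, the composite $P\to L\to L^\wedge_p$ factors up to homotopy through a map $\psi\colon B\Gamma\to L^\wedge_p$.
The map $\psi$ is onto, and hence bijective, on fundamental groups. Its composite with the classifying map $L^\wedge_p\to B\Gamma$ is therefore a homotopy equivalence,
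and $H^*(B\Gamma;\FF_p)$ is a retract of $H^*(L;\FF_p)$. This is impossible, since the former is non-zero in every degree.
\end{proof}

\subsection{Lower bound}

We now realize the complexes of Proposition \ref{prop: no map} by games. The next lemma is the construction of McLennan and Tourky \cite{MT,MTK},
carried out with a parameter.

\begin{lemma}\label{lem: imitation}
Let $X$ be a compact metric space, $C$ a compact convex subset of a Euclidean space with diameter $\Delta>0$, and $F\colon X\times C\to C$ a continuous map.
Given points $z_1,\ldots,z_m\in C$, let $g(x)$ be the $m\times m$ game in which the actions $(a,b)$ give the first player the payoff $1$ if $a=b$ and $0$ otherwise,
and give the second player the payoff
$$1-|F(x,z_a)-z_b|^2/\Delta^2.$$
For every $\kappa>0$ and all sufficiently large $m$ the points can be chosen so that for every $x\in X$ and every equilibrium
$(\rho,\tau)$ of $g(x)$, the point $z(\rho):=\sum_a\rho_az_a$ satisfies
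$$|F(x,z(\rho))-z(\rho)|<\kappa.$$
\end{lemma}
\begin{proof}
Choose $0<\delta<\kappa/2$ so that $|z-z'|\le2\delta$ implies $|F(x,z)-F(x,z')|<\kappa/2$ for all $x$. For all large $m$ we can choose
the points so that every point of $C$ is within $\delta$ of one of them.

Let $(\rho,\tau)$ be an equilibrium of $g(x)$ and put $w=\sum_a\rho_aF(x,z_a)\in C$. The expected payoff of the action $b$ for the second player
is $-|w-z_b|^2/\Delta^2$, plus a term that does not depend on $b$. Hence $|w-z_b|\le\delta$ whenever $\tau_b>0$.
The expected payoff of the action $a$ for the first player is $\tau_a$, so $\rho_a>0$ implies $\tau_a>0$.
It follows that $|z(\rho)-w|\le\delta$, and that $|z(\rho)-z_a|\le2\delta$ whenever $\rho_a>0$. The latter gives
$|F(x,z(\rho))-w|<\kappa/2$, and the claim follows.
\end{proof}

\begin{theorem}\label{thm: lower}
For every $k$ and all sufficiently large $m$ there exists $\varepsilon>0$ such that the space of $m\times m$ games admits no random
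$\varepsilon$-selection with $k$ atoms. In particular, $\sel(m,m)>k$.
\end{theorem}
\begin{proof}
Choose a prime $p>k$. The support of a $\Gamma$-invariant probability measure on $S^3$ has at least $p$ points, so $\Gamma$ acts freely on
$B_k(S^3)$. Hence there is an equivariant map $B_k(S^3)\to S^{2j-1}$ for some $j\ge3$. Let $X$ and $q$ be given for this $j$ by
Proposition \ref{prop: no map}. Then
\begin{equation}\label{eq: no map}
\text{there is no equivariant map }X\to B_k(S^3).
\end{equation}

Identify $S^3*S^{q-1}$ with the unit sphere of $\CC^2\oplus\RR^q$. The equivariant map $X\to\Lambda^qS^3$ then amounts to a pair of continuous maps
$$h'\colon X\times D^q\to\CC^2,\qquad h''\colon X\times D^q\to\RR^q$$
such that $|h'|^2+|h''|^2=1$, $(h',h'')(x,u)=(0,u)$ for $|u|=1$, and
$$h'(\zeta x,u)=\zeta h'(x,u),\qquad h''(\zeta x,u)=h''(x,u)\qquad(\zeta\in\Gamma).$$
Extend them to $|u|\ge1$ by $(h',h'')(x,u)=(0,u/|u|)$. Choose also an equivariant map $e=(e_1,\ldots,e_l)\colon X\to S^{2l-1}\subset\CC^l$, for some large $l$.

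Let $C$ be the product of the closed unit ball of $(\CC^2)^l$ and the closed ball of radius $2$ in $\RR^q$. We write its points as $z=(v_1,\ldots,v_l,u)$, and define
\begin{align*}
F(x,z)&:=\big(\overline{e_1(x)}\,h'(x,u),\ \ldots,\ \overline{e_l(x)}\,h'(x,u),\ u-h''(x,u)\big),\\
\Phi(x,z)&:=e_1(x)v_1+\ldots+e_l(x)v_l\in\CC^2.
\end{align*}
The last component of $F$ has norm at most $2$ if $|u|\le1$, and norm $|u|-1$ otherwise, so $F$ maps $X\times C$ to $C$. Moreover,
$$F(\zeta x,z)=F(x,z)\qquad\text{and}\qquad\Phi(\zeta x,z)=\zeta\,\Phi(x,z).$$
If $F(x,z)=z$, then $h''(x,u)=0$ and $\Phi(x,z)=h'(x,u)$, which is a unit vector. By compactness there is $\kappa>0$ such that
$\Phi(x,z)\ne0$ whenever $|F(x,z)-z|<\kappa$.

For large $m$, Lemma \ref{lem: imitation} now gives a continuous map $g$ from $X$ to the space $\gs$ of $m\times m$ games. It satisfies $g(\zeta x)=g(x)$, and
$\Phi(x,z(\rho))\ne0$ for every equilibrium $(\rho,\tau)$ of $g(x)$. Thus $R(g(x),(\rho,\tau))$ is positive on the compact subset of $X\times\ps$ where
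$\Phi(x,z(\rho))=0$, and we may choose $\varepsilon>0$ smaller than all its values there. On the compact set
$$K:=\{(x,(\rho,\tau))\in X\times\ps\mid R(g(x),(\rho,\tau))\le\varepsilon\}$$
we then have a continuous map
$$\Psi\colon K\to S^3,\qquad\Psi(x,(\rho,\tau)):=\frac{\Phi(x,z(\rho))}{|\Phi(x,z(\rho))|},$$
which is equivariant for the action of $\Gamma$ on the first factor.

Suppose that $\mu\colon\gs\to B_k(\ps)$ is a random $\varepsilon$-selection with $k$ atoms. The measure $\delta_x\times\mu(g(x))$ is supported on at most
$k$ points of $K$, and it depends continuously and equivariantly on $x\in X$. Its image under $\Psi$ defines an equivariant map $X\to B_k(S^3)$,
contrary to \eqref{eq: no map}. The last statement of the theorem follows from \eqref{eq: random}.
\end{proof}

\section{Examples and computations}

\subsection{One parameter}

Let $\gamma$ be the family from the Introduction, with $t\in[-1,2]$ and the payoffs rescaled to $[0,1]$.
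An equilibrium with $0<x_1<1$ has $x_2=t$, since the first player is indifferent. The second player's best reply would be $x_2=1$ if $x_1>t$, and $x_2=0$ if $x_1<t$.
Both are incompatible with $x_2=t$, so $x_1=t$. By compactness, for small $\varepsilon$ an $\varepsilon$-equilibrium with $x_1=\frac23$ occurs only for $t>\frac12$,
and one with $x_1=\frac13$ only for $t<\frac12$. A rule defined on the whole interval would start with $x_1$ near $1$ and end with $x_1$ near $0$, so it would
reach $\frac23$ before it first reaches $\frac13$. This is impossible, and with Theorem \ref{thm: upper} we get $\sel(\gamma)=2$.

\subsection{Constant-sum games}

In a two-player constant-sum game the sum of the two players' maximal gains from deviation is a convex function on $\ps$. It vanishes at the equilibria and is at least $R$.
Locally constant choices that make it smaller than $\varepsilon$ can therefore be averaged by a partition of unity.
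Hence $\sel(\gamma)=1$ for every family of such games, whatever its dimension.

\subsection{Two players}

For general $m\times m$ games we have $D=2m^2$. Proposition \ref{prop: algorithms} and Theorems \ref{thm: upper} and \ref{thm: lower} give the following.

\begin{corollary}
For every $\varepsilon>0$ there is an algorithm with at most $\lfloor2\log_2m\rfloor+2$ branching nodes that finds an $\varepsilon$-equilibrium
of every $m\times m$ game. No bound that is independent of both $m$ and $\varepsilon$ is possible.
\end{corollary}

For instance, $22$ rules suffice for all $1000\times1000$ games, where the dimensional estimate gives about two million.
Note that the first player's payoffs in Lemma \ref{lem: imitation} are constant, so the complexity is already unbounded when only one of the two payoff matrices varies.

\subsection{Many players}

For $n$ players with two actions each we have $D=n2^n$, so
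$$\sel(2,\ldots,2)\le n+\lfloor\log_2n\rfloor+2.$$
Games with a short description need fewer rules. In a polymatrix game with $n\ge2$ players and $m$ actions per player, each player receives the average of the
payoffs from $n-1$ two-player games, one against each opponent. These games form a family $\gamma$ parametrized by a cube of dimension $n(n-1)m^2$, and so
$$\sel(\gamma)\le2\log_2(nm)+2.$$

\section{Conclusion}

We have shown that the topological complexity of finding an approximate Nash equilibrium is unbounded, but at most logarithmic in the number of
payoff entries. This sets the problem apart from Smale's original example of polynomial roots, where the complexity grows linearly with the number of coefficients.
The upper bound counts only branchings. The rules that we construct may be very complicated, and we make no claim about the number of arithmetic operations
needed to evaluate them.

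The exact order of growth of $\sel(m,m)$ remains open. The proof of Proposition \ref{prop: no map} passes through an infinite complex and does not tell
which skeleton is large enough. An explicit lower bound by this method would require a quantitative version of that proposition, together with an estimate of the size of the
resulting games.

\end{document}
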